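\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\vis}{{\rm vis}}
\newcommand{\rank}{{\rm rank}}

\title{Stacking Unit Disks with Large Visible Perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a set $P$ of $n$ points in the plane, a \emph{stacking order} lists the opaque unit
disks centered at $P$ from front to back. Its \emph{visible perimeter} is the total length
of the boundary arcs that are not hidden by a disk in front. We prove that every $P$ has a
stacking order of visible perimeter at least $n^{2/3}/600$. This improves the previous bound
$\Omega(n^{1/2})$ and matches the upper bound $O(n^{2/3})$ of Nivasch, Pach, and Tardos,
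which settles the order of magnitude in a problem of Cabello, Haverkort, van Kreveld, and
Speckmann. Moreover, for every fixed $\eps>0$, all but $\eps n$ of the disks can be made to
show an arc of length $\Omega(n^{-1/3})$ each. If no point lies in more than $c$ disks, the
worst-case visible perimeter is $\Theta(n/c^{1/3})$.

The orders are computed in polynomial time from maximum antichains in a partial order on
arcs. A similar reduction gives a $1/2$-approximation for the maximum visible perimeter of
a given set of unit disks.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $P$ be a set of $n$ distinct points in the plane, and let $D(p)$ be the closed disk of
radius~$1$ centered at $p\in P$. A \emph{stacking order} for $P$ is an enumeration
$\sigma=(p_1,\ldots,p_n)$ of $P$, in which we regard $D(p_1)$ as the front disk and
$D(p_n)$ as the rearmost one. A point on the boundary of $D(p_i)$ is \emph{visible} if it
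is not in the interior of any $D(p_j)$ with $j<i$. The \emph{visible perimeter}
$\vis(P,\sigma)$ is the sum, over all disks, of the lengths of their visible arcs. Put
$$ v(P)=\max_\sigma \vis(P,\sigma) \qquad\text{and}\qquad v(n)=\inf_{|P|=n} v(P). $$
Thus $v(n)$ is the visible perimeter that can be guaranteed for $n$ disks, wherever they lie.

Cabello, Haverkort, van Kreveld, and Speckmann observed that $v(n)=\Omega(n^{1/2})$, and
asked in 2011 whether $v(n)$ is linear; see~\cite{NPT14}. Their lower bound takes $n^{1/2}$
centers that are monotone in both coordinates~\cite{ES35}, and exposes a quarter of each of
these circles. Nivasch, Pach, and Tardos~\cite{NPT14} answered the question in the negative
by proving $v(n)=O(n^{2/3})$. They obtained a matching lower bound for \emph{dense} sets, in
which the ratio $\Delta$ of the largest to the smallest distance is $O(n^{1/2})$, and more
generally $v(P)=\Omega(n/\Delta^{2/3})$. For arbitrary sets they left open the gap between
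$n^{1/2}$ and $n^{2/3}$, which we close here. The natural greedy strategy does not suffice.
It repeatedly sends to the back a convex hull vertex of largest exterior angle, and on a
tight spiral it may expose only $\Theta(n^{1/2})$ although $\Theta(n)$ is
possible~\cite{NPT14}.

\paragraph{Variants.}
A large total does not by itself make many disks recognizable, so one may also ask how long
an arc \emph{almost every} disk can show. Second, the disks may be less crowded: $P$ has
\emph{depth} at most $c$ if no point of the plane lies in more than $c$ of the disks.
Finally, there is the optimization problem of finding, for a given $P$, a stacking order
that attains $v(P)$. All disks in this paper are congruent.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Worst case of & Lower bound in~\cite{NPT14} & New lower bound & Upper bound~\cite{NPT14}\\ \hline
\rule{0pt}{2.6ex}$v(P)$, arbitrary centers & $\Omega(n^{1/2})$ & $n^{2/3}/600$ & $O(n^{2/3})$\\
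$v(P)$, depth at most $c$ & $\Omega(n/c^{1/2})$ & $\Omega(n/c^{1/3})$ & $O(n/c^{1/3})$\\
\hline
\end{tabular}
\caption{Bounds on the visible perimeter of $n$ unit disks; here $1\leq c\leq n$.}
\label{table:1}
\end{table}

\paragraph{Contributions.}
Table~\ref{table:1} compares the new bounds with the earlier ones.

\smallskip
(i) We prove that $v(n)\geq n^{2/3}/600$ for all $n$, and hence $v(n)=\Theta(n^{2/3})$.
This follows from a stronger statement: for every $0<\eps<1$, some stacking order lets more
than $(1-\eps)n$ disks each show an arc of length at least $\eps^{5/3}n^{-1/3}/100$
(Section~\ref{sec:lower}). The exponent $-1/3$ is optimal, and some exceptional disks must
be allowed (Section~\ref{sec:upper}).

\smallskip
(ii) For depth at most $c$, all but $\eps n$ disks can each show an arc of length at least
$\eps^{7/3}c^{-1/3}/900$. The worst-case visible perimeter is therefore $\Theta(n/c^{1/3})$
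(Sections~\ref{sec:upper} and~\ref{sec:depth}).

\smallskip
(iii) The visible length of the \emph{upper} semicircles can be maximized exactly in
polynomial time. This yields a polynomial-time $1/2$-approximation for $v(P)$
(Section~\ref{sec:approx}).

\paragraph{Motivation and related work.}
Proportional symbol maps display data by opaque symbols at prescribed locations, and a reader
locates a partly hidden symbol from what remains of its outline. Cabello et al.~\cite{CHKS10}
introduced the problems of maximizing the minimum and the total visible boundary length.
They proved both NP-hard for physically realizable drawings, where symbols may overlap
cyclically, and they solved the max-min problem for stacking orders in $O(n^2\log n)$ time.
For the maximum total length over stacking orders there are exact methods based on integer
programming~\cite{KRSY14}; we know of no earlier constant-factor approximation, even for
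congruent disks. G\"artner et al.~\cite{GKR+24} study square symbols that may be displaced
as well as reordered.

When the centers are contracted towards a point, the visible length of $D(p_i)$ tends to
the exterior angle at $p_i$ of the convex hull of $p_1,\ldots,p_i$, and this limit is the
worst case~\cite{NPT14}. So $v(n)$ also measures how well a point set can be peeled one
vertex at a time, if the aim is to make the sum of the exterior angles large.

Our proof combines Dilworth's theorem~\cite{Di50} with the crossing lemma~\cite{ACNS82,Le83}.
The idea of applying the crossing lemma to a union of convex chains, and of charging
crossings to pairs of points, comes from Dey's bound on planar $k$-sets~\cite{De98}, which
builds on the chain decomposition of Agarwal et al.~\cite{AACS98}. Dey charges a crossing to
a common tangent of two chains, and uses the fact that no two chains are tangent to the same
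line at the same point. The chains that Dilworth's theorem provides need not have this
property, and they are only approximately convex. We therefore spread the charge of a
crossing over many pairs of points, after discarding some edges by the covering argument
of the Hardy--Littlewood maximal inequality.

\paragraph{Notation.}
The coordinates of a point $p$ are $x(p)$ and $y(p)$, and $p$ is \emph{left of} $q$ if
$x(p)<x(q)$. In a partial order, a \emph{chain} is a set of pairwise comparable elements and
an \emph{antichain} is a set of pairwise incomparable ones. Running times refer to a real
RAM that can evaluate roots, trigonometric functions, and their inverses.

\section{Upper Bounds} \label{sec:upper}

Let $G_n$ be the $\sqrt n\times\sqrt n$ integer grid, where $n$ is a perfect square.
Nivasch, Pach, and Tardos~\cite[Theorem~5]{NPT14} proved that
$\lim_{\eta\to0}\vis(\eta G_n,\sigma)=O(n^{2/3})$ for every stacking order $\sigma$, and
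consequently $v(n)=O(n^{2/3})$. The following extension is also theirs.

\begin{proposition}[\cite{NPT14}] \label{prop:upper}
For all integers $1\leq c\leq n$, there is an $n$-point set $P$ of depth at most $c$ with
$v(P)=O(n/c^{1/3})$.
\end{proposition}
\begin{proof}
Take $\lceil n/c\rceil$ widely separated copies of a $c$-point set $Q$ with
$v(Q)=O(c^{2/3})$, and keep $n$ of the points. Deleting a point cannot increase $v$, since
its disk could have been placed at the back.
\end{proof}

For such a set, the median visible length of a disk is $O(c^{-1/3})$ in every stacking
order. The minimum can be much smaller.

\begin{proposition} \label{prop:min}
For every $n\geq3$, there is an $n$-point set such that in every stacking order the visible
part of the rearmost circle has length at most $3\pi/n$.
\end{proposition}
\begin{proof}
Take the vertices of a regular $n$-gon with small side length $d$. Each of the two neighbors
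of the rearmost vertex hides an arc of length $\pi-2\arcsin(d/2)$, and the midpoints of these
arcs are $\pi-2\pi/n$ apart along the circle. For small $d$ the arcs overlap, and they leave
uncovered a length of $2\pi/n+2\arcsin(d/2)\leq 3\pi/n$.
\end{proof}

\section{Lower Bound for Arbitrary Centers} \label{sec:lower}

We cut every upper semicircle into $K$ equal arcs, and define a partial order on these $nK$
arcs such that the arcs of any antichain can be exposed simultaneously. If there is no large
antichain, then the arcs can be partitioned into few chains. From these chains we extract a
geometric graph with $\Omega(nK)$ edges and $O(n^2)$ crossings, for fixed $\eps$. The
crossing lemma shows that this is impossible once $K$ is a large multiple of $n^{1/3}$.

\paragraph{A partial order on arcs.}
Fix an integer $K\geq1$. Rotate $P$ so that no segment spanned by $P$ makes an angle with the
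vertical that is an integer multiple of $\pi/K$; in particular, the $x$-coordinates are
distinct. Divide $(-\pi/2,\pi/2)$ into open intervals $I_1,\ldots,I_K$ of length $\pi/K$,
in increasing order. A nonzero vector has \emph{type} $i$ if its angle with the positive
$x$-axis lies in $I_i$. If $p,q\in P$ and $p$ is left of $q$, then $q-p$ has a type, which we
denote by $t(p,q)$. Since an open cone of angle at most $\pi$ is convex, we have the following.

\begin{observation} \label{obs:cone}
If a vector is a nonempty sum of vectors whose types lie in $\{g,\ldots,h\}$, then its angle
is larger than the left endpoint of $I_g$ and smaller than the right endpoint of $I_h$.
\end{observation}

Put $u(\varphi)=(-\sin\varphi,\cos\varphi)$. For $p\in P$ and $1\leq i\leq K$, we write
$(p,i)$ for the arc $\{p+u(\varphi):\varphi\in I_i\}$, and call $p$ its \emph{center} and
$i$ its \emph{label}. Let $X$ be the set of these $nK$ arcs, each of length $\pi/K$. Define
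$(p,i)\prec(q,j)$ if either
\begin{itemize} \itemsep 0pt
\item $p=q$ and $i<j$, or
\item $p$ is left of $q$ and $i\leq t(p,q)\leq j$.
\end{itemize}
This is a strict partial order. Indeed, suppose that $(p,i)\prec(q,j)\prec(r,l)$. If the
three centers are distinct, then $i\leq t(p,q)\leq j\leq t(q,r)\leq l$, and so
$i\leq t(p,r)\leq l$ by Observation~\ref{obs:cone}. If $p=q$ or $q=r$, then
$(p,i)\prec(r,l)$ is immediate from the definition.

\begin{lemma} \label{lem:antichain}
The arcs of an antichain $A\subseteq X$ have distinct centers, and there is a stacking order
in which all of them are visible.
\end{lemma}
\begin{proof}
Arcs with the same center are comparable. Hence $A=\{(p,\ell(p)):p\in Q\}$ for some
$Q\subseteq P$ and some labels $\ell(p)$. Say that $p\in Q$ \emph{clears} $q\neq p$ if
$\langle q-p,u(\varphi)\rangle<0$ for all $\varphi\in I_{\ell(p)}$. In this case the arc of
$p$ is disjoint from $D(q)$, because
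$$ |p+u(\varphi)-q|^2=1-2\langle q-p,u(\varphi)\rangle+|q-p|^2>1. $$
A vector $z$ of angle $\theta$ satisfies $\langle z,u(\varphi)\rangle=|z|\sin(\theta-\varphi)$.
Therefore $p$ clears a point $q$ to its right if $\ell(p)>t(p,q)$, and it clears a point $q$
to its left if $\ell(p)<t(q,p)$.

It is enough to find a point of $Q$ that clears all other points of $Q$. We then place it
behind the rest of $Q$, order the rest recursively, and put $P\setminus Q$ behind all of $Q$.

Let $v_1,\ldots,v_r$ be the vertices of the upper convex hull of $Q$, from left to right.
Let $s$ be the least index such that $s=r$ or $\ell(v_s)>t(v_s,v_{s+1})$. If $q\in Q$ is to
the right of $v_s$, then $s<r$, and convexity gives
$$ t(v_s,q)\leq t(v_s,v_{s+1})<\ell(v_s). $$
If $q\in Q$ is to the left of $v_s$, then $s>1$, and $\ell(v_{s-1})\leq t(v_{s-1},v_s)$ by
the choice of $s$. As the arcs of $v_{s-1}$ and $v_s$ are incomparable, this forces
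$\ell(v_s)<t(v_{s-1},v_s)$. Convexity now gives
$$ t(q,v_s)\geq t(v_{s-1},v_s)>\ell(v_s). $$
So $v_s$ clears every other point of $Q$.
\end{proof}

\paragraph{From chains to a geometric graph.}
Let $0<\eps<1$. Until the end of Lemma~\ref{lem:crossings}, assume that $X$ is partitioned
into $N\leq(1-\eps)n$ chains. The order $\prec$ depends only on the left-to-right order of
$P$ and on the types, and a small perturbation of $P$ changes neither. For the purpose of
bounding $K$, we may thus assume that no three points of $P$ are collinear and that no three
segments spanned by $P$ have a common interior point.

A \emph{link} is a pair of consecutive arcs in one of the chains. The centers of the arcs of
a chain, taken in order and with repetitions removed, form an $x$-monotone polygonal
\emph{path}. Each segment of the path comes from a link, and its type lies between the two
labels of that link. In particular, the types are nondecreasing along the path.

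A link is \emph{flat} if its two arcs have the same label. A flat link consists of two arcs
$(p,i)$ and $(q,i)$ with $p$ left of $q$ and $i=t(p,q)$. Hence distinct flat links give
distinct segments. There are $nK-N$ links, and the label changes at most $K-1$ times along a
chain. So the number of flat links is at least
\begin{equation} \label{eq:flat}
nK-N-N(K-1)=(n-N)K\geq \eps nK.
\end{equation}

Let $\rank(p)\in\{1,\ldots,n\}$ be the position of $p$ in the left-to-right order of $P$.
We measure progress along a chain by the function
$$ w(p,i)=i+\frac Kn\,\rank(p). $$
It is strictly increasing with respect to $\prec$, and its values lie in $(0,2K]$. Put
$$ \lambda=\frac{20}{\eps}\qquad\text{and}\qquad
   M=\Big\lfloor \frac K\lambda\Big\rfloor+1. $$
A link $(a_s,a_{s+1})$ of a chain $a_1\prec\cdots\prec a_L$ is \emph{regular} if it is flat,
$M\leq s\leq L-M$, and
\begin{equation} \label{eq:regular}
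w(a_{s+m})-w(a_{s-m+1})\leq\lambda m \qquad\text{for } m=1,\ldots,M.
\end{equation}
Let $G$ be the geometric graph on $P$ whose edges are the segments of the regular links.
By the preceding discussion, $G$ is a simple graph.

\begin{lemma} \label{lem:edges}
The graph $G$ has at least $\eps nK/2$ edges.
\end{lemma}
\begin{proof}
Fix a chain $a_1\prec\cdots\prec a_L$. At most $2(M-1)\leq 2K/\lambda$ of its links violate
$M\leq s\leq L-M$. For each of the other links that violates~\eqref{eq:regular}, choose a
value of $m$ for which it does, and consider the \emph{block} of $2m-1$ consecutive links
from $a_{s-m+1}$ to $a_{s+m}$. The block contains the link, and $w$ increases by more than
$\lambda m$ along it. Thus the number of links in a block is less than $2/\lambda$ times the
increase of $w$ along it.

Choose a minimal subfamily of these blocks with the same union. No link belongs to three
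blocks of the subfamily, since among three intervals with a common element, one lies in the
union of the other two. The increases of $w$ along the chosen blocks therefore add up to at
most $2\cdot 2K$, and their union has at most $8K/\lambda$ links.

Each chain thus has at most $10K/\lambda=\eps K/2$ flat links that are not regular. Since
$N\leq n$, the lemma follows from~\eqref{eq:flat}.
\end{proof}

\paragraph{Charging scheme for the crossings of $G$.}
Suppose that two edges of $G$ cross at a point $z$. They come from different chains, because
every path is $x$-monotone. Denote the two links by $(a_s,a_{s+1})$ and $(b_{s'},b_{s'+1})$,
and their labels by $i$ and $j$, respectively, choosing the notation so that $i\leq j$
(if $i=j$, fix either choice). The \emph{scale} of the crossing is
$$ m=\Big\lfloor\frac{j-i}{\lambda}\Big\rfloor+1. $$
Note that $1\leq m\leq M$ and $\lambda(m-1)\leq j-i<\lambda m$. The crossing sends a charge
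of $1/m^2$ to each of the $m^2$ ordered pairs of arcs $(a,b)$ with
$$ a\in\{a_{s-m+1},\ldots,a_s\}\qquad\text{and}\qquad b\in\{b_{s'+1},\ldots,b_{s'+m}\}. $$
These arcs exist because both links are regular. The total charge equals the number of
crossings in $G$.

\begin{lemma} \label{lem:charge}
Suppose that the pair of arcs $a=(p,g)$, $b=(q,h)$ receives a positive charge, and put
$\delta=w(b)-w(a)$. Then $p$ is left of $q$, we have $g\leq t(p,q)\leq h$, and the pair
receives at most $96\lambda^2/(\delta+1)^2$ in total.
\end{lemma}
\begin{proof}
Let $C$ and $C'$ be the chains that contain $a$ and $b$, respectively. Consider a crossing
that charges $(a,b)$, with the notation above. Follow the path of $C$ from $p$ to $z$, and
then the path of $C'$ from $z$ to $q$. The first part uses types in $\{g,\ldots,i\}$ and the
second uses types in $\{j,\ldots,h\}$. Since $i\leq j$, Observation~\ref{obs:cone} shows that
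$p$ is left of $q$ and $g\leq t(p,q)\leq h$. In particular, $\delta>h-g\geq0$.

The center of $b_{s'}$ is left of $z$, and $z$ is left of the center of $a_{s+1}$. Hence
$w(b_{s'})-w(a_{s+1})<j-i<\lambda m$. Applying~\eqref{eq:regular} to both links, we obtain
\begin{equation} \label{eq:delta}
\delta=\big(w(b)-w(b_{s'})\big)+\big(w(b_{s'})-w(a_{s+1})\big)+\big(w(a_{s+1})-w(a)\big)
<3\lambda m.
\end{equation}
Consequently $\delta+1<4\lambda m$, and the crossing sends at most
$16\lambda^2/(\delta+1)^2$ to $(a,b)$. It remains to show that at most six crossings charge
this pair.

A crossing of scale $1$ that charges $(a,b)$ is formed by the link that leaves $a$ and the
link that enters $b$. So there is at most one such crossing.

Let $z_1,\ldots,z_r$ be the crossings of scale at least $2$ that charge $(a,b)$, from left to
right. At $z_\nu$, let $i_\nu$ and $j_\nu$ be the types of the edges of $C$ and $C'$,
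respectively, and let $m_\nu$ be the scale. By~\eqref{eq:delta},
\begin{equation} \label{eq:gap}
j_\nu-i_\nu\geq\lambda(m_\nu-1)\geq\frac{\lambda m_\nu}{2}>\frac{\delta}{6}.
\end{equation}
Both paths pass through $z_\nu$ and $z_{\nu+1}$. Between these two points, the path of $C$
uses only types at most $i_{\nu+1}$, whereas the path of $C'$ uses only types at least
$j_\nu$. Applying Observation~\ref{obs:cone} to the vector $z_{\nu+1}-z_\nu$, once for each
path, gives $j_\nu\leq i_{\nu+1}$. It follows that
$$ g\leq i_1<j_1\leq i_2<j_2\leq\cdots\leq i_r<j_r\leq h. $$
The differences $j_\nu-i_\nu$ thus add up to at most $h-g<\delta$, and~\eqref{eq:gap} implies
$r\leq5$.
\end{proof}

\begin{lemma} \label{lem:crossings}
The graph $G$ has at most $134\lambda^2n^2$ crossings.
\end{lemma}
\begin{proof}
Fix $p,q\in P$ with $\rank(q)-\rank(p)=\rho\geq1$. For each $d=0,\ldots,K-1$, at most $d+1$
pairs of labels $(g,h)$ satisfy $g\leq t(p,q)\leq h$ and $h-g=d$. For these,
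$w(q,h)-w(p,g)=d+K\rho/n$. By Lemma~\ref{lem:charge}, the pairs of arcs with centers $p$ and
$q$ together receive at most
$$ 96\lambda^2\sum_{d=0}^{K-1}\frac{d+1}{(d+1+K\rho/n)^2}
   \leq 96\lambda^2\int_0^K\frac{{\rm d}x}{x+K\rho/n}
   =96\lambda^2\ln\frac{n+\rho}{\rho}. $$
Fewer than $n$ pairs of points have any given rank difference. The total charge is therefore
at most
$$ 96\lambda^2n\sum_{\rho=1}^{n}\ln\frac{n+\rho}{\rho}
   =96\lambda^2n\ln\binom{2n}{n}\leq(96\ln4)\,\lambda^2n^2\leq134\lambda^2n^2. $$
This total is the number of crossings.
\end{proof}

We combine these lemmas with two classical results. By \emph{Dilworth's theorem}~\cite{Di50},
a finite partial order whose largest antichain has $N$ elements can be partitioned into $N$
chains. By the \emph{crossing lemma}~\cite{ACNS82,Le83}, with the constant given
in~\cite{AZ18}, every drawing of a simple graph with $n$ vertices and $e\geq4n$ edges has at
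least $e^3/(64n^2)$ crossings.

\begin{theorem} \label{thm:most}
For every set of $n$ points in the plane and every $0<\eps<1$, there is a stacking order in
which more than $(1-\eps)n$ of the unit disks each have a visible arc of length at least
$\eps^{5/3}n^{-1/3}/100$. Such an order can be computed in time polynomial in $n$ and
$1/\eps$.
\end{theorem}
\begin{proof}
Put $\kappa=(n/\eps^5)^{1/3}\geq1$ and $K=\lceil302\kappa\rceil$, so that $K\leq303\kappa$
and $\eps K\geq8$. Suppose that every antichain in $X$ has at most $(1-\eps)n$ arcs. Then $X$
can be partitioned into at most $(1-\eps)n$ chains. By Lemma~\ref{lem:edges}, the resulting
graph $G$ has at least $\eps nK/2\geq4n$ edges. The crossing lemma and
Lemma~\ref{lem:crossings} give
$$ \frac{\eps^3nK^3}{512}\leq134\cdot\frac{400}{\eps^2}\,n^2, $$
that is, $K^3\leq 27\,443\,200\,\kappa^3<(302\kappa)^3$. This contradicts the choice of $K$.

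Hence some antichain has more than $(1-\eps)n$ arcs. By Lemma~\ref{lem:antichain}, they
belong to distinct disks and are all visible in a suitable stacking order. Each has length
$\pi/K\geq\pi/(303\kappa)>1/(100\kappa)$.

A largest antichain among the $nK$ arcs can be found by bipartite matching~\cite{Fu56}. The
proof of Lemma~\ref{lem:antichain} turns it into a stacking order with at most $n$ convex
hull computations.
\end{proof}

Taking $\eps=5/8$, for which $(1-\eps)\eps^{5/3}>1/6$, and recalling the upper bound from
Section~\ref{sec:upper}, we obtain the order of magnitude of $v(n)$.

\begin{theorem} \label{thm:main}
Every set of $n$ distinct unit disks in the plane has a stacking order of visible perimeter at
least $n^{2/3}/600$, which can be computed in polynomial time. Consequently,
$v(n)=\Theta(n^{2/3})$.
\end{theorem}

\paragraph{Remark.}
In the order of Lemma~\ref{lem:antichain}, every center of an arc in the antichain clears all
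its predecessors. It is therefore a vertex, with exterior angle at least $\pi/K$, of the
convex hull of itself and its predecessors. This property is invariant under scaling, so one
stacking order gives the guarantee of Theorem~\ref{thm:most} for all scaled copies of $P$ at
once. In particular, every set of $n$ points can be ordered so that the exterior angles add
up to at least $n^{2/3}/600$.

\section{Lower Bound for Bounded Depth} \label{sec:depth}

Nivasch, Pach, and Tardos~\cite[Theorem~6]{NPT14} showed that the worst-case visible perimeter
at depth $c$ is $\Theta(v(c)\,n/c)$. By Theorem~\ref{thm:main}, this is $\Theta(n/c^{1/3})$.
Their shifted-grid argument also carries over the guarantee for individual disks.

\begin{theorem} \label{thm:depth}
For every $n$-point set of depth at most $c$ and every $0<\eps<1$, there is a stacking order
in which at least $(1-\eps)n$ disks each have a visible arc of length at least
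$\eps^{7/3}c^{-1/3}/900$.
\end{theorem}
\begin{proof}
Translate a square grid with cells of side $8/\eps$ uniformly at random. A given unit disk
lies in the interior of a cell with probability $(1-\eps/4)^2\geq1-\eps/2$. Fix a translation
for which this happens to at least $(1-\eps/2)n$ disks, and place the remaining disks at the
back. Disks inside different cells are disjoint, and a comparison of areas shows that a cell
contains at most $64c/(\pi\eps^2)$ disks.

Apply Theorem~\ref{thm:most}, with $\eps/2$ in place of $\eps$, inside each cell. Then at
least $(1-\eps/2)^2n\geq(1-\eps)n$ disks each have a visible arc of length at least
$$ \frac1{100}\Big(\frac\eps2\Big)^{5/3}\Big(\frac{\pi\eps^2}{64c}\Big)^{1/3}
   \geq\frac{\eps^{7/3}}{900\,c^{1/3}}. \qedhere $$
\end{proof}

\section{Constant-Factor Approximation for the Visible Perimeter} \label{sec:approx}

The partial order of Section~\ref{sec:lower} ignores the distances between the centers, as is
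appropriate in the worst case. For a given instance we use the actual intersection points of
the circles. Antichains then describe visibility on the upper semicircles exactly.

Rotate $P$ so that its $x$-coordinates are distinct. The open upper semicircle centered at $p$
is the graph of a function $f_p$ on the interval $J_p=(x(p)-1,x(p)+1)$. These functions are
translates of one strictly concave function. Hence, if $p$ is left of $q$, then $f_p-f_q$ is
strictly decreasing on $J_p\cap J_q$. If it has a zero there, we say that $p$ and $q$
\emph{cross}, and denote the zero by $\xi(p,q)$.

Cut each upper semicircle at its intersection points with all other circles. This gives
$O(n^2)$ open arcs, called \emph{pieces}. In any stacking order, a piece is either entirely
visible or entirely hidden. For a piece $\alpha$ centered at $p$ and a piece $\beta$ centered
at $q$, write $\alpha\lhd\beta$ if $p$ is left of $q$, the points $p$ and $q$ cross, $\alpha$
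lies to the right of the line $x=\xi(p,q)$, and $\beta$ lies to its left.

\begin{lemma} \label{lem:order}
The relation $\lhd$ is a strict partial order.
\end{lemma}
\begin{proof}
Only transitivity needs a proof. Let $\alpha\lhd\beta\lhd\gamma$, with centers $p,q,r$. The
position of $\beta$ shows that $\xi(q,r)<\xi(p,q)$. Both numbers lie in
$(x(r)-1,x(p)+1)=J_p\cap J_q\cap J_r$. At $\xi(q,r)$ we have $f_p>f_q=f_r$, and at $\xi(p,q)$
we have $f_p=f_q<f_r$. So $p$ and $r$ cross, and $\xi(q,r)<\xi(p,r)<\xi(p,q)$. It follows that
$\alpha\lhd\gamma$.
\end{proof}

\begin{lemma} \label{lem:exact}
A set $A$ of pieces is an antichain for $\lhd$ if and only if there is a stacking order in
which all pieces of $A$ are visible.
\end{lemma}
\begin{proof}
Suppose that $\alpha\lhd\beta$, with centers $p$ and $q$, and let $z$ be the common point of
the two upper semicircles. The other common point of the two circles is $p+q-z$, which lies
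below both centers. So each of the two upper semicircles meets the other circle only at $z$.
Immediately to the right of $z$, the semicircle of $p$ runs just below that of $q$, and hence
inside $D(q)$. It stays inside until it ends, so $\alpha$ is in the interior of $D(q)$.
Symmetrically, $\beta$ is in the interior of $D(p)$. Whichever disk is in front, one of the
two pieces is hidden.

Conversely, let $A$ be a nonempty antichain, and let $Q$ be the set of centers of its pieces.
As in Lemma~\ref{lem:antichain}, it is enough to find a point of $Q$ whose pieces in $A$ avoid
the interiors of the other disks centered at $Q$. Take a connected component of
$\bigcup_{p\in Q}J_p$, and consider the upper envelope of the functions $f_p$, $p\in Q$, over
it. Let $\xi_0<\cdots<\xi_r$ be its endpoints and breakpoints. The envelope equals $f_{v_s}$
on $(\xi_{s-1},\xi_s)$ for some $v_s\in Q$, where $v_s\neq v_{s+1}$. For $0<s<r$, one of the
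following holds:
\begin{itemize} \itemsep 0pt
\item[(a)] $J_{v_s}$ ends at $\xi_s$;
\item[(b)] $J_{v_{s+1}}$ begins at $\xi_s$;
\item[(c)] $v_s$ is left of $v_{s+1}$, they cross, and $\xi_s=\xi(v_s,v_{s+1})$.
\end{itemize}
Indeed, if (a) and (b) fail, then $f_{v_s}-f_{v_{s+1}}$ is defined around $\xi_s$ and changes
sign there from positive to negative.

Let $s$ be the least index such that no piece in $A$ with center $v_s$ extends to the right of
$\xi_s$; the index $r$ has this property. We claim that no such piece extends to the left of
$\xi_{s-1}$ either. This is clear if $s=1$. If $s>1$, then some $\alpha\in A$ with center
$v_{s-1}$ extends to the right of $\xi_{s-1}$, which rules out (a) at $\xi_{s-1}$. In case (b)
the claim is clear. In case (c) both semicircles were cut at $\xi_{s-1}$, so a piece $\beta$
with center $v_s$ that extends to the left of $\xi_{s-1}$ satisfies $\alpha\lhd\beta$, and is
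not in $A$.

Thus all pieces in $A$ with center $v_s$ lie on the upper envelope. None of them meets the
interior of a disk centered at $Q$.
\end{proof}

\begin{algorithm} \label{alg:half} {\rm
Give each piece a weight equal to its length. Compute an antichain of maximum weight for
$\lhd$, and turn it into a stacking order as in the proof of Lemma~\ref{lem:exact}. Do the
same for the lower semicircles. Of the two orders, return the one with the larger visible
perimeter.}
\end{algorithm}

\begin{theorem} \label{thm:half}
A stacking order that maximizes the visible length of the upper semicircles of $n$ unit disks
can be computed in polynomial time. Algorithm~\ref{alg:half} runs in polynomial time and
returns a stacking order of visible perimeter at least $v(P)/2$.
\end{theorem}
\begin{proof}
An antichain of maximum weight in a finite partial order with nonnegative weights can be found
in strongly polynomial time by network flow methods; see~\cite[Chapter~14]{Sc03}. The first
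assertion now follows from Lemmas~\ref{lem:order} and~\ref{lem:exact}. In an optimal stacking
order, either the upper or the lower semicircles contribute at least $v(P)/2$, and the
corresponding order of Algorithm~\ref{alg:half} exposes at least as much.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

The order of magnitude of $v(n)$ is now known, but several related questions remain.

\begin{enumerate} \itemsep 1pt
\item Does $v(n)/n^{2/3}$ converge? Are small pieces of a lattice asymptotically extremal?
\item What is the correct dependence on $\eps$ in Theorem~\ref{thm:most}?
\item Can an order of visible perimeter $\Omega(n^{2/3})$ be found in near-linear time?
\item Is it NP-hard to compute $v(P)$? Can the ratio $1/2$ in Theorem~\ref{thm:half} be improved?
\item For $n$ distinct disks of arbitrary radii, can the visible fractions of the circles
  always be made to add up to $\Omega(n^{2/3})$? Two upper semicircles may then cross twice,
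  so our partial orders do not apply.
\item What visible surface area can be guaranteed for $n$ unit balls in higher dimensions,
  where each ball is hidden by the balls that precede it?
\end{enumerate}

\end{document}
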